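\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{demo}[1][Proof]{\noindent\emph{\textbf{#1:}}}{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\cof}{\operatorname{cof}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Global controllability and unique continuation for the von K\'arm\'an plate equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
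\maketitle

\begin{abstract}
We consider the von K\'arm\'an plate with a localized force,
$$u_{tt}+\Delta^2u=[v(u)+F,u]+p+\Un_\omega g,\qquad \Delta^2v(u)=-[u,u].$$
The loads $F$ and $p$ are arbitrary, so the plate may have many buckled states.

Under the geometric conditions on $\omega$ that are usual for the linear plate, we show that any state of finite energy can be driven exactly to any other, in a time which is uniform on bounded sets. If the plate is simply connected and $\omega$ is a neighborhood of its boundary, any positive time is enough.

The first result uses the strategy of Joly and Laurent, which moves between the equilibria of the damped equation. For von K\'arm\'an plates, this strategy meets an open problem of unique continuation, caused by the non-local term $v(u)$. We solve that problem for analytic loads and for generic loads. For the purpose of control, a static force in $\omega$ reduces all other loads to the generic ones.
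\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^2$ be a smooth bounded connected open set and let $\omega\subset\Omega$ be open and non-empty. The von K\'arm\'an bracket is
$$[a,b]=a_{11}b_{22}+a_{22}b_{11}-2a_{12}b_{12}=\operatorname{div}\big((\cof D^2a)\nabla b\big).$$
For $a,b\in H^2(\Omega)$, let $v(a,b)\in H^2_0(\Omega)$ solve $\Delta^2v(a,b)=-[a,b]$. The function $v(u)=v(u,u)$ is the Airy stress function. Given an in-plane load $F\in H^4(\Omega)$ and a transverse load $p\in L^2(\Omega)$, the deflection $u$ of the plate obeys
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_{tt}+\Delta^2u=[v(u)+F,u]+p+\Un_\omega g\quad&\text{in }(0,T)\times\Omega,\\
(u,u_t)(0)=U_0\in X.&
\end{array}\right.
\end{equation}
The plate is either clamped ($u=\partial_\nu u=0$ on $\partial\Omega$) or hinged ($u=\Delta u=0$ on $\partial\Omega$). Accordingly, $V$ denotes $H^2_0(\Omega)$ or $H^2(\Omega)\cap H^1_0(\Omega)$, and $X=V\times L^2(\Omega)$. The control is $g\in L^2((0,T)\times\omega)$ and the state is $U=(u,u_t)\in\Cc^0([0,T],X)$.

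We are interested in the two following properties.
\begin{itemize}
\item[\bf (SGC)] To each bounded set $\Bc\subset X$ corresponds a time $T(\Bc)$ such that, whenever $T\geq T(\Bc)$ and $U_0,U_1\in\Bc$, some control gives $U(T)=U_1$.
\item[\bf (UC)] If $T>0$ and if a solution of \eqref{eq} with $g=0$ satisfies $u_t=0$ in $(0,T)\times\omega$, then it is stationary.
\end{itemize}
The second one is what makes the energy a strict Lyapunov function for the feedback $g=-u_t$. Carleman estimates do not give it directly. Indeed, the equation for $u_t$ contains the term $[\partial_tv(u),u]$, and $\partial_tv(u)$ has no reason to vanish where $u_t$ does.

The closest earlier results that we know of fall into three groups.
\begin{itemize}
\item {\it Local control.} Lagnese \cite{Lag90} proved local boundary controllability for a von K\'arm\'an model with rotational inertia. For \eqref{eq}, Tucsnak, Bournissou and Ervedoza \cite{TBE} proved local exact controllability around the real analytic equilibria.

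\item {\it Dynamics with constrained damping.} Stabilization and attractors for von K\'arm\'an plates have been studied at length, see \cite{Lag89}, \cite{HL} and the monograph \cite{CL}. For loaded plates, the lack of unique continuation is a long-standing obstacle in this theory. It is usually bypassed by adding a damping which acts almost everywhere. Geredeli, Lasiecka and Webster \cite{GLW} treat a damping supported in a boundary collar, and take the version of (UC) on the whole time axis as a hypothesis to get the global attractor.

\item {\it Large data for other nonlinearities.} Joly and Laurent \cite{JL} proved semi-global controllability for semilinear waves with several equilibria. They follow the damped flow forward and backward, turn around near the equilibria by local control, and conclude by connectedness. Eller and Toundykov \cite{ET} adapted this method to plates with other nonlinear terms. Unique continuation through analyticity in time was obtained in \cite{JL13}, building on \cite{HR}, and then on bounded time intervals by Laurent and Loyola, see \cite{LL}. These unique continuation results concern local and subcritical nonlinearities, whereas $u\mapsto[v(u),u]$ is non-local and is not compact from $V$ to $L^2$.
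\end{itemize}

The aim of this paper is to bring the idea of \cite{JL} to \eqref{eq}. We prove (SGC) for all loads, and (UC) for two large classes of loads.

\section{Main results}

Throughout the paper, we are in one of the following situations.
\begin{itemize}
\item[\bf Case A.] The plate is clamped and $\omega\supset\Omega\cap O$, where $O$ is an open neighborhood in $\RR^2$ of the closure of
$$\Gamma_0=\{x\in\partial\Omega~/~(x-x_0)\cdot\nu>0\}$$
for some $x_0\in\RR^2$.
\item[\bf Case B.] The plate is hinged, $\partial\Omega$ has no contact of infinite order with its tangents, and $\omega$ satisfies the geometric control condition of \cite{BLR}. That is, $\omega\supset\Omega\cap O$ for an open set $O\subset\RR^2$ which is met by all the generalized geodesics of some fixed length.
\end{itemize}

\begin{theorem}\label{th1}
For all $F\in H^4(\Omega)$ and $p\in L^2(\Omega)$, Equation \eqref{eq} satisfies {\rm (SGC)}.
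\end{theorem}

When the control surrounds the plate, the time does not depend on the data.

\begin{theorem}\label{th2}
Assume in addition that $\Omega$ is simply connected and that $\omega$ contains all the points of $\Omega$ close enough to $\partial\Omega$. Let $F\in H^4(\Omega)$ and $p\in L^2(\Omega)$. Then, for every $T>0$ and all $U_0,U_1\in X$, there is a control such that $U(T)=U_1$.
\end{theorem}

We say that $p$ is \emph{rough} in an open disc $D\Subset\omega$ if $p$ is microlocally of class $H^1$ at no point of $D\times(\RR^2\setminus\{0\})$. The loads $(F,p)\in H^4\times L^2$ are called \emph{admissible} if one of the following holds:
\begin{itemize}
\item[\bf (L1)] $F$ and $p$ are real analytic in the open set $\Omega$;
\item[\bf (L2)] $p$ is rough in some disc $D\Subset\omega$.
\end{itemize}

\begin{theorem}\label{th3}
If the loads are admissible, then {\rm (UC)} holds. Moreover, the damped equation
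\begin{equation}\label{eq-damped}
u_{tt}+\Un_\omega u_t+\Delta^2u=[v(u)+F,u]+p
\end{equation}
generates a gradient dynamical system on $X$ with a compact global attractor, and each of its trajectories converges to the set of equilibria.
\end{theorem}

Condition (L1) covers the classical buckling problems, since in-plane forces applied on the edge give a biharmonic $F$ and a uniform pressure gives a constant $p$. For instance, if $p=0$ and $F=-\kappa|x|^2$ with $\kappa$ large, there are at least three equilibria. Condition (L2) holds for a generic $p\in L^2(\Omega)$, whatever $F$ is (Lemma \ref{lem-generic}).

We do not prove (UC) for all loads, and its linearized form is false for some smooth loads (Section \ref{sect-disc}). Theorems \ref{th1} and \ref{th2} need no admissibility because the control can make $p$ rough.

\section{The qualitative framework of Theorem \ref{th1}}

We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L^2(\Omega)$ and $L^2(\omega)$, and we give $V$ the norm $\|\Delta u\|$. Let $A=\Delta^2$ be the associated positive self-adjoint operator, with domain $D(A)\subset H^4(\Omega)$. The operator $\Ab(w_1,w_2)=(w_2,-Aw_1)$ is skew-adjoint on $X$. We set $\|W\|_{-1}=\|\Ab^{-1}W\|_X$. This is the norm of $X_{-1}=L^2\times V'$, in which $X$ is compactly embedded. Spaces are complexified when needed.

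\subsection{Cauchy problem}

We use the sharp regularity of the Airy function, due to Favini, Horn, Lasiecka and Tataru (\cite{FHLT}, see also Section 1.4 of \cite{CL}):
$$\|v(a,b)\|_{W^{2,\infty}}\leq C\|a\|_{H^2}\|b\|_{H^2}.$$
Thus $B(a,b,c)=[v(a,b),c]$ is a bounded trilinear map from $V^3$ to $L^2$, and
$$f(u)=B(u,u,u)+[F,u]+p$$
is a continuous polynomial from $V$ to $L^2$. Equation \eqref{eq} reads $U_t=\Ab U+(0,f(u)+\Un_\omega g)$. It is locally well posed, and its solution is a $\Cc^1$ function of $(U_0,g)$.

The integral $\int[a,b]c$ is symmetric in $a,b,c\in H^2$ as soon as one of them is in $H^2_0$, and $\int[F,a]b$ is symmetric in $a,b\in V$. Hence $f=-D\Pi$, where
$$\Pi(u)=\frac14\|\Delta v(u)\|^2-\frac12\int_\Omega[F,u]u-\int_\Omega pu .$$
In particular, $Df(u)$ is symmetric for the scalar product of $L^2$. The energy $E(U)=\frac12\|U\|_X^2+\Pi(u)$ satisfies
\begin{equation}\label{energy}
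E(U(t))-E(U(s))=\int_s^t\!\!\int_\omega gu_t .
\end{equation}
The next facts are classical (see \cite{CL}), and we recall their short proofs.

\begin{lemma}\label{lem-basic}
If $u_n\rightharpoonup u$ in $V$, then $\Pi(u_n)\to\Pi(u)$ and $f(u_n)\rightharpoonup f(u)$ in $L^2$. Moreover, $E(U)\geq\frac14\|U\|_X^2-C$ and the set of equilibria is bounded.
\end{lemma}
\begin{demo}
The sequence $[u_n,u_n]$ is bounded in $L^1$, hence relatively compact in $H^{-2}$. Its limit is $[u,u]$, because $\int[u,u]\phi=-\int(\cof D^2\phi)\nabla u\cdot\nabla u$ for test functions $\phi$. So $v(u_n)\to v(u)$ in $H^2$, and the first claim follows.

Next, for each $\varepsilon>0$, we have
\begin{equation}\label{low}
\|u\|^2\leq\varepsilon\big(\|\Delta u\|^2+\|\Delta v(u)\|^2\big)+C_\varepsilon\qquad(u\in V).
\end{equation}
Otherwise, there are $u_n$ with $\|u_n\|\to\infty$ such that $u_n/\|u_n\|$ converges weakly in $V$ to some $u$ with $\|u\|=1$ and $v(u)=0$. Then $\det D^2u=0$. This contradicts Alexandrov's inequality $\sup|u|^2\leq C\int|\det D^2u|$ (Lemma 9.2 of \cite{GT}), which extends to $H^2\cap H^1_0$ by density.

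Since $|\int[F,u]u|\leq C\|\Delta u\|\|u\|$, Inequality \eqref{low} gives the lower bound for $E$. It also bounds the equilibria $e$, which satisfy $\|\Delta e\|^2+\|\Delta v(e)\|^2=\int[F,e]e+\int pe$.
\end{demo}

By \eqref{energy} and Lemma \ref{lem-basic}, the solutions of \eqref{eq} and \eqref{eq-damped} are global.

\subsection{Observability up to a compact term}

In the proofs of Theorems \ref{th1} and \ref{th3}, the geometry of $\omega$ enters only through the next lemma.

\begin{lemma}\label{lem-quasi}
There exists $C_0$ such that, for any $R>0$ and any $\lambda$ larger than some $\lambda(R)$, every $w\in D(A)$ satisfies
$$\|(A-\lambda^2)w\|\leq R\lambda\|w\|\quad\Longrightarrow\quad\|w\|\leq C_0\|w\|_\omega .$$
\end{lemma}
\begin{demo}
Set $h=(A-\lambda^2)w$.

In Case A, we use the multiplier method \cite{Lions}. Take $\theta,\chi\in\Cc^\infty_c(O,[0,1])$ with $\theta=1$ near $\overline{\Gamma_0}$ and $\chi=1$ near the support of $\theta$. The field $m=(1-\theta)(x-x_0)$ satisfies $m\cdot\nu\leq0$ on $\partial\Omega$. For real $w$, integration by parts gives
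\begin{align*}
\int_\Omega h\,m\cdot\nabla w={}&\int_\Omega\Big((2Dm:D^2w+\Delta m\cdot\nabla w)\Delta w+\frac{\operatorname{div}m}2\big(\lambda^2w^2-|\Delta w|^2\big)\Big)\\
&-\frac12\int_{\partial\Omega}(m\cdot\nu)|\Delta w|^2 .
\end{align*}
Outside the support of $\theta$, the first integrand equals $|\Delta w|^2+\lambda^2w^2$. With $N^2=\|\Delta w\|^2+\lambda^2\|w\|^2$, we get
$$N^2\leq C\big(\|h\|\|w\|_{H^1}+\|\Delta(\chi w)\|^2+\lambda^2\|w\|_\omega^2\big).$$
Up to an error $O(N\|w\|_{H^1})$, the term $\|\Delta(\chi w)\|^2$ is equal to $\int\Delta w\,\Delta(\chi^2w)=\int(h+\lambda^2w)\chi^2w$. Therefore
$$N^2\leq C(\|h\|+N)\|w\|_{H^1}+C\lambda^2\|w\|_\omega^2,$$
and this inequality extends to complex $w$. Since $\|h\|\leq RN$ and $\|w\|_{H^1}\leq C\lambda^{-1/2}N$, the first term on the right is absorbed for large $\lambda$.

In Case B, by \cite{BLR}, the energy of a solution $z$ of the Dirichlet wave equation is bounded by $C\int_0^{T_0}\|z_t\|_\omega^2$ for some $T_0$. Together with Duhamel's formula, applied to $e^{i\sqrt\lambda t}w$, this gives
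$$\|w\|\leq C\|w\|_\omega+C\lambda^{-1/2}\|(\Delta+\lambda)w\| .$$
Now $h=(\Delta-\lambda)(\Delta+\lambda)w$ and $(\Delta+\lambda)w\in H^2\cap H^1_0$. So $\|(\Delta+\lambda)w\|\leq\|h\|/\lambda\leq R\|w\|$, and we conclude in the same way.
\end{demo}

Because $R$ is arbitrary, observability survives bounded perturbations, compact or not. This was used for time-independent perturbations in \cite{TBE}. The passage from frequency to time below follows \cite{BZ} and \cite{Miller}.

\begin{prop}\label{prop-obs}
Let $T,M>0$. There exists $C$ with the following property. Let $\rho\geq0$ and let $W=(w_1,w_2)\in\Cc^0([0,T],X)$ solve $W_t=\Ab W+H$, where $\|H(t)\|_X\leq M\|W(t)\|_X+\rho$. Then
\begin{equation}\label{obs}
\sup_{[0,T]}\|W\|_X\leq C\Big(\rho+\|w_2\|_{L^2((0,T)\times\omega)}+\sup_{[0,T]}\|W\|_{-1}\Big).
\end{equation}
\end{prop}
\begin{demo}
Set $C_1=1+\sqrt2C_0$. We first show that, for all $R>0$, $\lambda\in\RR$ and $Z=(z_1,z_2)\in D(\Ab)$,
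\begin{equation}\label{resolv}
\|Z\|_X\leq\frac{C_1}R\|(\Ab-i\lambda)Z\|_X+C_1\|z_2\|_\omega+C_R\|Z\|_{-1}.
\end{equation}
Let $Z'=(z_1',z_2')$ be the spectral projection of $Z$ on the part of the spectrum of $\Ab$ lying in $i[\lambda-R,\lambda+R]$. Then $\|Z-Z'\|_X\leq R^{-1}\|(\Ab-i\lambda)Z\|_X$. If $|\lambda|>\max(R,\lambda(3R))$, we have $\|Z'\|_X=\sqrt2\|z_2'\|$ and $\|(A-\lambda^2)z_2'\|\leq3R|\lambda|\|z_2'\|$. Lemma \ref{lem-quasi} then yields
$$\|Z'\|_X\leq\sqrt2C_0\big(\|z_2\|_\omega+\|Z-Z'\|_X\big).$$
For the other values of $\lambda$, we have $\|Z'\|_X\leq C_R\|Z\|_{-1}$. This proves \eqref{resolv}.

Let $S=\sup\|W\|_X$ and fix a non-zero $\zeta\in\Cc^\infty_c(0,T)$. By Gronwall's lemma, used forward and backward, $S\leq C(\|W(t)\|_X+\rho)$ for each $t$. Hence $S\leq C(\|\zeta W\|_{L^2(\RR,X)}+\rho)$. Moreover, $(\partial_t-\Ab)(\zeta W)=\zeta H+\zeta'W$ has norm at most $C(S+\rho)$ in $L^2(\RR,X)$. We apply \eqref{resolv} to the Fourier transform of $\zeta W$ and use Plancherel's formula:
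$$S\leq C\rho+\frac CR(S+\rho)+C\|w_2\|_{L^2((0,T)\times\omega)}+CC_R\sup\|W\|_{-1}.$$
Here $C$ does not depend on $R$, and we choose $R=2C$.
\end{demo}

\subsection{Unique continuation}

We begin with analyticity in time. As in \cite{HR}, \cite{JL13} and \cite{LL}, it is deduced from a linear estimate. Here we simply bound the successive derivatives, which requires no compactness of $f$.

\begin{prop}\label{prop-analytic}
Let the loads be arbitrary. Let $U\in\Cc^0([0,T],X)$ solve \eqref{eq} with $g=0$, and assume that $u_t=0$ in $(0,T)\times\omega$. Then $u$ and $v(u)$ extend to holomorphic functions, with values in $H^4(\Omega)$, on a connected open neighborhood $\Oc\subset\CC$ of $[0,T]$.
\end{prop}
\begin{demo}
Let $M$ bound $Df$ on a ball of $V$ containing $u([0,T])$. We use Proposition \ref{prop-obs} with this $M$ on intervals of length $T/2$. For $k\geq1$, if $u$ is of class $\Cc^k$ with values in $V$, then
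\begin{equation}\label{leibniz}
\partial_t^kf(u)=Df(u)u^{(k)}+R_k,\qquad R_k=\sum_{\substack{i+j+l=k\\ i,j,l<k}}\frac{k!}{i!j!l!}B(u^{(i)},u^{(j)},u^{(l)}).
\end{equation}

\emph{Smoothness.} Assume that $U\in\Cc^k([0,T],X)$ for some $k\geq0$. Then $Z=U^{(k)}$ solves $Z_t=\Ab Z+(0,\partial_t^kf(u))$, so it is Lipschitz with values in $X_{-1}$. For $0<\delta<T/2$, consider $W=(Z(\cdot+\delta)-Z)/\delta$ on $[0,T-\delta]$. It is bounded in $X_{-1}$ uniformly in $\delta$, and its second component vanishes in $\omega$. It solves $W_t=\Ab W+H$ with $\|H\|_X\leq M\|W\|_X+\rho_k$, where $\rho_k$ does not depend on $\delta$. For $k=0$, this is the Lipschitz bound for $f$. For $k\geq1$, it follows from \eqref{leibniz}, since $Df(u)$ and $R_k$ are $\Cc^1$ in time.

By \eqref{obs}, $Z$ is Lipschitz with values in $X$. Its derivative is then a bounded weak solution of the linear equation with source $(0,\partial_t^{k+1}f(u))\in L^\infty((0,T),X)$, so it is continuous. By induction, $U\in\Cc^\infty([0,T],X)$.

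\emph{Analyticity.} For $k\geq1$, we apply \eqref{obs} to $U^{(k)}=\Ab U^{(k-1)}+(0,\partial_t^{k-1}f(u))$ and get
$$\sup\|U^{(k)}\|_X\leq C\big(\sup\|R_k\|+\sup\|U^{(k-1)}\|_X+\sup\|\partial_t^{k-1}f(u)\|\big),$$
with $C$ independent of $k$. Set $a_k=\sup\|U^{(k)}\|_X/k!$ and $s_n=\sum_{k=1}^na_kr^k$, where $r>0$ and $s_0=0$. In each term of $R_k$, at least two indices are non-zero. Multiplying by $r^k/k!$ and summing, we obtain
$$s_n\leq C'\big(3a_0s_{n-1}^2+s_{n-1}^3+r(1+a_0+s_{n-1})^3\big).$$
Choose $\eta>0$ with $C'(3a_0\eta+\eta^2)\leq1/2$, and then $r$ with $C'r(1+a_0+\eta)^3\leq\eta/2$. By induction, $s_n\leq\eta$ for all $n$, so that $a_k\leq\eta r^{-k}$.

Thus $u$ has a holomorphic extension with values in $V$. The identity $u=A^{-1}(f(u)-u_{tt})$ persists by analytic continuation, so $u$ is holomorphic with values in $H^4$. The same holds for $v(u)$ by elliptic regularity.
\end{demo}

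We will use two classical results. In both, $Z$ is a function with values in $\CC^N$, defined on a connected open subset of $\RR^d$.
\begin{itemize}
\item[\bf (E1)] If $Z\in\Cc^{2,1/2}_{\rm loc}$ solves $\Delta^2Z=P(y,Z,DZ,D^2Z)$, where $P$ is a polynomial with coefficients real analytic in $y$, then $Z$ is real analytic. Indeed, $Z$ is smooth by Schauder's estimates, and Morrey's theorem \cite{Morrey} applies.
\item[\bf (E2)] If $Z\in H^4_{\rm loc}$ satisfies $|\Delta^2Z|\leq C\sum_{|\alpha|\leq2}|\partial^\alpha Z|$ locally and vanishes in a non-empty open set, then $Z=0$. See \cite{Protter}. This also follows from the usual Carleman estimate for $\Delta$: applied twice, it bounds $\sum_{|\alpha|\leq2}\tau^{3-|\alpha|}\|e^{\tau\varphi}\partial^\alpha z\|$ by $C\|e^{\tau\varphi}\Delta^2z\|$.
\end{itemize}

To apply (E2), we need information in $\omega$ on the variation of the Airy function. A rough load provides it.

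\begin{lemma}\label{lem-rigid}
Let $p$ be rough in $D$ and let $u\in H^4(D)$ satisfy $\Delta^2u-p\in H^1(D)$. If $G\in\Cc^\infty(D,\CC)$ and $[G,u]=0$ in $D$, then $G$ is affine.
\end{lemma}
\begin{demo}
The operator $P=[G,\cdot]$ has order two and smooth coefficients. Its commutator with $\Delta^2$ has order at most five. Since $Pu=0$, we get $P\Delta^2u\in H^{-1}_{\rm loc}(D)$, and hence $Pp\in H^{-1}_{\rm loc}(D)$. By microlocal elliptic regularity (Section 18.1 of \cite{Hormander}), $p$ is microlocally $H^1$ at each point $(x,\xi)$ where
$$G_{22}(x)\xi_1^2-2G_{12}(x)\xi_1\xi_2+G_{11}(x)\xi_2^2\neq0 .$$
As $p$ is rough, there is no such point, so $D^2G=0$.
\end{demo}

\begin{lemma}\label{lem-generic}
Let $D\Subset\omega$ be a disc. The functions which are rough in $D$ form a residual subset of $L^2(\Omega)$. Moreover, for each $p\in L^2(\Omega)$, there exists $q\in L^2(D)$ such that $p+q$ is rough in $D$.
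\end{lemma}
\begin{demo}
There is a countable family of non-zero cut-off functions $\chi_j\in\Cc^\infty_c(D)$ and of open cones $\Gamma_j$ such that, if $h\in L^2$ is not rough in $D$, one of the seminorms $n_j(h)=\||\xi|\widehat{\chi_jh}\|_{L^2(\Gamma_j)}$ is finite. The sets $\{q\in L^2(D)~/~n_j(p+q)\leq n\}$ are closed by Fatou's lemma. Their interior is empty, because $n_j$ is unbounded on the bounded sequence $\cos(k\xi\cdot x)$, where $\xi\in\Gamma_j$ and $k\to\infty$. Baire's theorem gives the second claim. The same argument in $L^2(\Omega)$ gives the first one.
\end{demo}

\begin{prop}\label{prop-uc}
Assume that the loads are admissible.
\begin{enumerate}
\item Property {\rm (UC)} holds.
\item If $e$ is an equilibrium and if $\phi\in D(A)$ and $\mu\in\CC$ satisfy $A\phi-Df(e)\phi=\mu\phi$ and $\phi=0$ in $\omega$, then $\phi=0$.
\end{enumerate}
\end{prop}
\begin{demo}
1. Let $u$ be as in (UC) and set $v=v(u)$. By Proposition \ref{prop-analytic}, we can view $u$ and $v$ as functions of $(t+is,x)\in\Oc\times\Omega\subset\RR^4$. They belong to $H^4_{\rm loc}\cap\Cc^{2,1/2}_{\rm loc}$, and $u_t=0$ in $\Oc\times\omega$ by analytic continuation. They are harmonic in $(t,s)$. So the Laplacian $\Delta_4=\partial_t^2+\partial_s^2+\Delta$ of $\RR^4$ acts on them and on their derivatives as $\Delta$ does. We obtain the local elliptic system
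\begin{equation}\label{elliptic}
\Delta_4^2u=-u_{tt}+[v+F,u]+p,\qquad\Delta_4^2v=-[u,u].
\end{equation}
Under (L1), Property (E1) shows that $u$ is real analytic in $\Oc\times\Omega$. Hence $u_t=0$.

Assume now (L2). The functions $w=u_t$ and $G=v_t$ satisfy
\begin{equation}\label{elliptic2}
\Delta_4^2w=-w_{tt}+[v+F,w]+[G,u],\qquad\Delta_4^2G=-2[u,w].
\end{equation}
Fix a time in $\Oc$ and look at these equations in $D$, where $w$ vanishes at all times. The second one says that $G$ is biharmonic, hence smooth. The first one says that $[G,u]=0$. Moreover, $\Delta^2u-p=[v+F,u]$ belongs to $H^2(D)$, which is an algebra. By Lemma \ref{lem-rigid}, $G$ coincides in $D$ with an affine function $\ell$ of $x$, whose coefficients are holomorphic in time.

System \eqref{elliptic2} is unchanged if $G$ is replaced by $G-\ell$, and its coefficients are locally bounded. The pair $(w,G-\ell)$ vanishes in $\Oc\times D$. By (E2), $w=0$.

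2. With $v=v(e)$ and $G=2v(e,\phi)$, the four functions $e,v,\phi,G$ are in $H^4(\Omega)$ and satisfy
\begin{align*}
\Delta^2e&=[v+F,e]+p,&\Delta^2v&=-[e,e],\\
\Delta^2\phi&=\mu\phi+[v+F,\phi]+[G,e],&\Delta^2G&=-2[e,\phi].
\end{align*}
Under (L1), $\phi$ is real analytic by (E1), so it vanishes. Under (L2), $G$ is biharmonic in $D$ and $[G,e]=0$ there. By Lemma \ref{lem-rigid}, $G$ equals an affine function $\ell$ in $D$, and we apply (E2) to $(\phi,G-\ell)$.
\end{demo}

\subsection{Local controllability near equilibrium points}

\begin{lemma}\label{lem-codim}
For any loads, any $T>0$ and any $U_0\in X$, the differential $\Lambda$ at $g=0$ of the map $g\mapsto U(T)$ has a closed range of finite codimension.
\end{lemma}
\begin{demo}
Let $\Kb(t)(h_1,h_2)=(0,Df(u(t))h_1)$, where $u$ is the solution with $g=0$. Then $\Lambda^*W_T$ is the restriction to $(0,T)\times\omega$ of the second component of the solution of
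\begin{equation}\label{adjoint}
W_t=\Ab W-\Kb(t)^*W,\qquad W(T)=W_T .
\end{equation}
By \eqref{obs}, we have $\|W_T\|_X\leq C\|\Lambda^*W_T\|_{L^2}+C\sup\|W\|_{-1}$. The map $W_T\mapsto W$ is compact from $X$ to $\Cc^0([0,T],X_{-1})$ by Ascoli's theorem. Hence $\Lambda^*$ has a finite-dimensional kernel and a closed range, which proves the lemma.
\end{demo}

\begin{prop}\label{prop-local}
Assume that the loads are admissible. For each equilibrium $e$ and each $T>0$, there is an open ball $\Nc_T(e)$ of $X$, centered at $(e,0)$, any two points of which are joined by a control in time $T$.
\end{prop}
\begin{demo}
Take $U_0=(e,0)$ in Lemma \ref{lem-codim}. If $\Lambda$ is onto, then $(U_0,g)\mapsto(U_0,U(T))$ is a submersion at $((e,0),0)$ and the result follows. So it is enough to show that $\Lambda^*$ is injective.

Here $\Kb$ does not depend on time. For $\tau>0$, let $N_\tau$ be the space of the data $W(0)$ for which the second component of $e^{t(\Ab-\Kb^*)}W(0)$ vanishes in $(0,\tau)\times\omega$. These spaces are finite-dimensional by the previous proof, and they are non-increasing in $\tau$. So $N_{\tau_1}=N_{\tau_2}$ for some $\tau_1<\tau_2<T$. This space is invariant under the flow for $0<t<\tau_2-\tau_1$, hence for all times.

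If it is not trivial, its complexification contains an eigenvector $(w,\phi)\in D(A)\times V$ of $\Ab-\Kb^*$, and $\phi=0$ in $\omega$. Since $Df(e)$ is symmetric, the eigenvalue equation reads
$$\phi-A^{-1}Df(e)\phi=\sigma w,\qquad-Aw=\sigma\phi .$$
Then $\phi\in D(A)$ and $A\phi-Df(e)\phi=-\sigma^2\phi$. Proposition \ref{prop-uc} gives $\phi=0$, and so $w=0$, which is absurd. Thus $N_T\subset N_{\tau_1}=\{0\}$.
\end{demo}

\subsection{The damped plate equation is a gradient dynamical system}

Let $S(t)$ be the flow of \eqref{eq-damped}. We use the following standard result (Theorem 4.6 of \cite{Raugel} and LaSalle's principle). Consider an asymptotically compact gradient system, in which bounded sets have bounded orbits and the set of equilibria is bounded. Then there is a compact invariant set $\Ac$ which attracts all the bounded sets, and the limit set of each trajectory is non-empty and consists of equilibria.

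\medskip

\begin{demo}[Proof of Theorem \ref{th3}]
Property (UC) is Proposition \ref{prop-uc}. By \eqref{energy}, the energy does not increase along \eqref{eq-damped}. If it is constant, then $u_t=0$ in $\omega$ and the solution is an equilibrium by (UC). So $S(t)$ is gradient. The two boundedness assumptions follow from Lemma \ref{lem-basic}.

We prove asymptotic compactness by Ball's energy method \cite{Ball}. Let $(U_{0,n})$ be bounded, let $t_n\to+\infty$ and set $U_n(t)=S(t_n+t)U_{0,n}$. By Ascoli's theorem, a subsequence converges in $X_{-1}$, locally uniformly in $t\in\RR$. It also converges weakly in $X$ at each time. By Lemma \ref{lem-basic}, we can pass to the limit in Duhamel's formula, so the limit $U$ is a bounded solution of \eqref{eq-damped} on $\RR$. After a further extraction, the limits
$$d(k)=\lim_n\tfrac12\|U_n(k)-U(k)\|_X^2=\lim_nE(U_n(k))-E(U(k))$$
exist for all $k\in\mathbb Z$. They are equal because $\Pi$ is weakly continuous, and they are bounded in $k$. By \eqref{energy} and weak convergence,
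$$d(k)-d(k+1)=\lim_n\int_k^{k+1}\|\partial_tu_n-\partial_tu\|_\omega^2\,dt .$$
Proposition \ref{prop-obs} applies to $U_n-U$ on $[k,k+1]$, with $\rho=0$ and with $M$ independent of $k$ and $n$. It gives $d(k)\leq C(d(k)-d(k+1))$ for some $C>1$. Hence $d(0)\leq(1-1/C)^jd(-j)$ for all $j\geq0$. So $d(0)=0$, and the subsequence of $S(t_n)U_{0,n}$ converges in $X$.
\end{demo}

\section{Proof of Theorem \ref{th1}}\label{sect-proof}

By Lemma \ref{lem-generic}, there is $q\in L^2(\omega)$ such that $(F,p+q)$ is admissible. The change of control $g=q+\tilde g$ replaces $p$ by $p+q$ and leaves the controlled trajectories unchanged. So we assume from now on that the loads are admissible.

The rest of this section is the argument of \cite{JL}, except that we use the connectedness of $X$ in place of that of $\Ac$. We write $U_0\leadsto U_1$ if some control drives $U_0$ to $U_1$ in some time. This relation is transitive. We identify an equilibrium $e$ with the state $(e,0)$ and we set $J(u_0,u_1)=(u_0,-u_1)$, so that $Je=e$.

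\medskip

\noindent{\bf Basic fact 1:} any point of the ball $\Nc_1(e)$ of Proposition \ref{prop-local} can be driven to $e$ in time $1$.

\medskip

\noindent{\bf Basic fact 2:} for each $U\in X$, there is an equilibrium $e$ such that $U\leadsto e$. Indeed, $S(t)U$ is a controlled trajectory, with $g=-u_t$. By Theorem \ref{th3}, it enters one of the balls $\Nc_1(e)$.

\medskip

\noindent{\bf Basic fact 3:} if $g$ drives $U_0$ to $U_1$ in time $T$, then $g(T-\cdot)$ drives $JU_1$ to $JU_0$.

\medskip

\noindent{\bf Step 4: the double U-turn.} We claim that $U\leadsto e$ implies $e\leadsto U$. By Basic fact 2, $JU\leadsto e'$ for some equilibrium $e'$. Reversing the two paths $U\leadsto e$ and $JU\leadsto e'$, we get
$$e\leadsto JU\leadsto e'\leadsto U .$$

\noindent{\bf Step 5: the sets $\Uc(e)=\{U\in X~/~U\leadsto e\}$ are open.} If a control drives $U$ to $e$, then by continuity it drives a neighborhood of $U$ into $\Nc_1(e)$. We then use Basic fact 1.

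\medskip

\noindent{\bf Step 6: connectedness.} If $U\in\Uc(e)\cap\Uc(e')$, Step 4 gives $e\leadsto U\leadsto e'$ and $e'\leadsto U\leadsto e$, so that $\Uc(e)=\Uc(e')$. Thus the open sets $\Uc(e)$ are pairwise equal or disjoint. They cover $X$ by Basic fact 2. Since $X$ is connected, each of them is equal to $X$.

\medskip

\noindent{\bf Step 7: uniformity of the time.} Fix an equilibrium $e$. Let $\Uc_n$ be the set of the states that can be driven into $\Nc_1(e)$ in time at most $n$. These sets are open, increase with $n$ and cover $X$. So one of them contains the compact attractor $\Ac$.

If $\Bc$ is bounded, then $S(t_0)(\Bc\cup J\Bc)$ is contained in this $\Uc_n$ for some $t_0$. Hence, for $U_0,U_1\in\Bc$, both $U_0$ and $JU_1$ can be driven to $e$ in time at most $t_0+n+1$. Given $T\geq2(t_0+n+1)$, we drive $U_0$ to $e$, stay at $e$ as long as needed, and reach $U_1$ by Basic fact 3.\hfill$\square$

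\section{Proof of Theorem \ref{th2}}

We keep the reduction to admissible loads and the passage through an equilibrium, but we replace the damped flow by a faster mechanism, in the spirit of Coron's return method \cite{Coron}. Small dimples made near the edge put the rest of the plate under a strong tension. The plate then behaves like a family of fast strings, which carry the initial data into $\omega$.

Fix $\delta>0$ so small that $K=\{x\in\Omega~/~d(x,\partial\Omega)\geq\delta\}$ is a smooth compact domain and that $\omega_0=\Omega\setminus K$ is a connected subset of $\omega$. This is possible because $\partial\Omega$ is connected. Set $\Phi(x)=x_2^2/2$, so that $[\Phi,w]=\partial_1^2w$.

\medskip

\noindent{\bf Step 1: stretching the plate.}

\begin{lemma}\label{lem-stretch}
For each $\eta>0$, there exists $\psi\in\Cc^\infty_c(\omega_0)$ such that
$$\|v(\psi)-\Phi\|_{\Cc^2(K)}\leq\eta\quad\text{and}\quad\|v(\psi,w)\|_{\Cc^2(K)}\leq\eta\|w\|_V\ \text{ for all }w\in V.$$
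\end{lemma}
\begin{demo}
Let $\Gc(x,y)$ be the Green function of the clamped bilaplacian. It is symmetric and smooth on $\overline\Omega\times\overline\Omega$ outside the diagonal. For $\psi\in\Cc^\infty_c(\omega_0)$ and $x\in K$,
\begin{equation}\label{green}
v(\psi)(x)=\int(\cof D_y^2\Gc(x,y))\nabla\psi\cdot\nabla\psi\,dy,\qquad v(\psi,w)(x)=-\int\psi\,[\Gc(x,\cdot),w]\,dy .
\end{equation}
Consider the convex cone $\Sigma\subset\Cc^2(K)$ formed by the finite sums
$$\gamma=\sum_j\cof D_y^2\Gc(\cdot,y_j):Q_j,$$
where the $y_j\in\omega_0$ are distinct and the matrices $Q_j$ are symmetric positive definite.

Each $Q_j$ is equal to $\int\nabla\psi_j\otimes\nabla\psi_j$ for some $\psi_j\in\Cc_c^\infty(\RR^2)$: take a multiple of a radial function composed with a linear map. Set $\psi^\varepsilon=\sum_j\psi_j((\cdot-y_j)/\varepsilon)$. For small $\varepsilon$, the terms of this sum have disjoint supports in $\omega_0$. As the dimension is two, \eqref{green} shows that $v(\psi^\varepsilon)\to\gamma$ in $\Cc^2(K)$ and that $\|v(\psi^\varepsilon,w)\|_{\Cc^2(K)}\leq C_\gamma\varepsilon\|w\|_V$. It remains to prove that $\Phi$ is in the closure of $\Sigma$.

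If it is not, the Hahn--Banach theorem gives $\mu\in\Cc^2(K)'$ which is non-negative on $\Sigma$ and satisfies $\langle\mu,\Phi\rangle<0$. Define a distribution $\phi$ in $\Omega$ by $\langle\phi,k\rangle=\langle\mu,\int\Gc(\cdot,y)k(y)dy\rangle$, so that $\Delta^2\phi=\mu$. In $\omega_0$, we have $\phi(y)=\langle\mu,\Gc(\cdot,y)\rangle$. This function is biharmonic and smooth up to $\partial\Omega$, where $\phi$ and $\nabla\phi$ vanish. The sign of $\mu$ on $\Sigma$ means that $D^2\phi\geq0$ in $\omega_0$.

At a point of $\partial\Omega$ farthest from the origin, the curvature is positive. Near this point, an open part of $\omega_0$ is filled by chords with both ends on $\partial\Omega$. On such a chord, $\phi$ is convex and vanishes with its derivative at both ends, so it is zero. By analyticity, $\phi=0$ in $\omega_0$. Thus $\phi$ has compact support and $\langle\mu,\Phi\rangle=\langle\phi,\Delta^2\Phi\rangle=0$, a contradiction.
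\end{demo}

\noindent{\bf Step 2: the control can imitate a tension.} Let $c,\tau>0$ and let $(w,w_t)\in\Cc^0([0,\tau],X)$ solve
\begin{equation}\label{eq-tension}
w_{tt}+Aw=f(w)+c^2\partial_1^2w+\Un_{\omega_0}g
\end{equation}
for some $g\in L^2$. We claim that \eqref{eq} can be driven in time $\tau$ from $(w,w_t)(0)$ to any given neighborhood of $(w,w_t)(\tau)$.

Take $\theta\in\Cc^\infty_c((0,\tau),[0,c])$ and $\psi$ as in Lemma \ref{lem-stretch}. With the same initial data as $w$, solve
$$\tilde w_{tt}+A\tilde w=f(\tilde w)+\theta^2\partial_1^2\tilde w+\Un_K\big[\theta^2(v(\psi)-\Phi)+2\theta v(\psi,\tilde w),\tilde w\big]+\Un_{\omega_0}g .$$
The right-hand side is locally Lipschitz from $V$ to $L^2$. On bounded sets of $V$, it differs from that of \eqref{eq-tension} by at most $C(|\theta^2-c^2|+\eta)$, where $C$ may depend on $c$ but not on $\theta$ or $\eta$. By Gronwall's lemma, if $\eta$ and $\|\theta^2-c^2\|_{L^1(0,\tau)}$ are small, then $\tilde w$ exists on $[0,\tau]$ and its final state is as close as we wish to that of $w$.

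Now set $u=\tilde w+\theta(t)\psi$. It has the same initial and final states as $\tilde w$. Since $\psi=0$ near $K$, we have
$$f(u)=f(\tilde w)+[\theta^2v(\psi)+2\theta v(\psi,\tilde w),\tilde w]\quad\text{in }K .$$
So $u_{tt}+Au-f(u)$, which is in $L^2((0,\tau)\times\Omega)$, vanishes in $K$. This is the required control.

\medskip

\noindent{\bf Step 3: fast approximate control of smooth states.} Let $Y$ be the dense subspace of $X$ formed by the pairs of finite combinations of eigenfunctions of $A$. Let $a=(a_0,a_1)$ and $b=(b_0,b_1)$ be in $Y$. We show that $a$ can be driven to any neighborhood of $b$ in an arbitrarily short time.

Extend $a_0$ to a function of $\Cc_c^\infty(\RR^2)$ and choose $\alpha\in\Cc_c^\infty(\RR^2)$ with $\partial_1\alpha=a_1$ in $\Omega$. For $c\geq1$, set
$$\zeta_a(t,x)=\frac12\sum_\pm\big(a_0\pm c^{-1}\alpha\big)(x_1\pm ct,x_2),$$
and define $\zeta_b$ in the same way. There is $L>1$, independent of $c$, such that both functions vanish in $\Omega$ for $c|t|\geq L-1$. Let $\tau=L/c$. Then $\zeta(t)=\zeta_a(t)+\zeta_b(t-\tau)$ solves $\zeta_{tt}=c^2\partial_1^2\zeta$, and its Cauchy data in $\Omega$ are $a$ at time $0$ and $b$ at time $\tau$.

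To restore the boundary conditions, take $\chi\in\Cc^\infty_c(\Omega)$ equal to $1$ near $K$, and $\beta\in\Cc^\infty([0,L])$ equal to $1$ near $0$ and to $0$ near $L$. The function
$$z(t)=\chi\zeta(t)+(1-\chi)\Big(\beta(ct)(a_0+ta_1)+\beta(L-ct)\big(b_0+(t-\tau)b_1\big)\Big)$$
has the same Cauchy data at times $0$ and $\tau$. It is bounded in $D(A)$, uniformly in $c\geq1$ and $t\in[0,\tau]$. Moreover, $g=z_{tt}-c^2\partial_1^2z$ vanishes in $K$.

With this $g$, the solution of \eqref{eq-tension} starting from $a$ is $w=z+r$, where $r$ has zero initial data and
$$r_{tt}+Ar-c^2\partial_1^2r=f(z+r)-Az .$$
The energy $\|r_t\|^2+\|\Delta r\|^2+c^2\|\partial_1r\|^2$ gives
$$\|(r,r_t)(t)\|_X\leq\int_0^t\|f(z+r)-Az\| .$$
As long as $\|r\|_V\leq1$, the right-hand side is at most $CL/c$, with $C$ independent of $c$. So, for large $c$, the solution exists up to time $\tau=L/c$ and ends at a distance $O(1/c)$ from $b$. We conclude by Step 2.

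\medskip

\noindent{\bf Step 4: any state can be driven into $Y$ in any time.} Fix $U_0\in X$ and $\tau>0$. By Lemma \ref{lem-codim} and the density of $Y$, there is a finite-dimensional space $Y_0\subset Y$ such that $\operatorname{Ran}\Lambda+Y_0=X$. The map $(g,y)\mapsto U(\tau)-y$, defined on $L^2((0,\tau)\times\omega)\times Y_0$, is a submersion at $(0,0)$. Its image contains an open set and therefore meets $Y$. For the corresponding control, $U(\tau)\in Y$.

\medskip

\noindent{\bf Step 5: conclusion.} Fix an equilibrium $e$ and a point $b\in Y\cap\Nc_{T/6}(e)$. We drive $U_0$ into $Y$ by Step 4, then into $\Nc_{T/6}(e)$ by Step 3, and then to $e$ by Proposition \ref{prop-local}. Each stage takes a time at most $T/6$. The same applies to $JU_1$. As in Section \ref{sect-proof}, we wait at $e$ and use Basic fact 3 to reach $U_1$ at time $T$.\hfill$\square$

\section{Discussion}\label{sect-disc}

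The static force added in Section \ref{sect-proof} removes a real obstruction. The next example also shows that, for the controllability of the linearized plate, the analyticity assumed in \cite{TBE} cannot be replaced by smoothness when general loads are allowed.

\begin{prop}
Let $\Omega$ be the unit disc and $\omega=\{1/2<|x|<1\}$. There exist $F,p\in\Cc^\infty(\overline\Omega)$ and an equilibrium $e\in\Cc_c^\infty(\Omega)$ at which the linearized system is not approximately controllable in any time.
\end{prop}
\begin{demo}
For radial functions, $[a,b]=r^{-1}(a'b')'$ and $\Delta^2a=r^{-1}(r\Lc a')'$, where $\Lc y=(y'+y/r)'$. Let $\beta$ be smooth, positive on $I=(1/4,1/2)$ and zero elsewhere, and set $m=r\Lc\beta$.

Define $y=r$ on $[0,1/4]$ and $y=1/r-r$ on $[1/2,1]$, so that $\Lc y=0$ there. Continue $y$ slightly into $I$ from both ends as a solution of the differential equation $ry\Lc y=-2\beta m$, and complete it to a smooth function on $[0,1]$. On $I$, set
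$$e'=-\frac{r\Lc y}{2\beta},\qquad\tilde F'=\frac{m-ye'}\beta .$$
Near the ends of $I$, we have $e'=m/y$ and $\tilde F'=0$, so both functions extend smoothly by zero. Let $e$, $\tilde F$, $\phi$ and $G$ be the radial functions which vanish at $r=1$ and have derivatives $e'$, $\tilde F'$, $\beta$ and $y$. They are smooth, $G\in H^2_0$, and $e=\phi=0$ in $\omega$. By construction,
$$\Delta^2G=-2[e,\phi],\qquad\Delta^2\phi=[\tilde F,\phi]+[G,e].$$
Take $F=\tilde F-v(e)$ and $p=\Delta^2e-[\tilde F,e]$. Then $e$ is an equilibrium and $A\phi=Df(e)\phi$. Hence $\int h_t\phi$ is constant along every solution of $h_{tt}+Ah=Df(e)h+\Un_\omega g$.
\end{demo}

Theorem \ref{th2} applies to this example: the nonlinear plate is globally controllable in any time, although its linearization at $e$ is not controllable.

Theorems \ref{th1} and \ref{th3} hold for any open set $\omega$ for which the conclusion of Lemma \ref{lem-quasi} is true. Three questions are not settled here. The first is whether (UC) itself can fail for smooth loads which are not analytic, since the example above concerns only its linearization. The second is whether the time in Theorem \ref{th1} can be made independent of the data when $\omega$ does not surround the plate. The third is the case of a control or a damping acting through the boundary conditions.

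\end{document}
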